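\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\pd}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\lambda}
\newcommand{\st}{\mathrm{st}}
\newcommand{\an}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the formal Newlander--Nirenberg Theorem for manifolds with generalized corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arg\"uz and Joyce proved that a b-complex structure on a manifold with corners, or with generalized corners, is locally standard to infinite order along each depth stratum. We give a short proof of their theorem in full generality. Freezing the coefficients of the structure at the stratum produces an ordinary complex manifold with a translation symmetry. On this manifold the classical Newlander--Nirenberg Theorem gives the leading term of the required chart, and Dolbeault's Lemma gives all the other terms.
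\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

\subsection{Overview}

A b-complex structure on a manifold with corners $X$ is an integrable complex structure $J$ on the b-tangent bundle ${}^bTX$, subject to a transversality condition at the corners. Mendoza \cite{Mend} studied these on manifolds with boundary. Arg\"uz and Joyce \cite{ArJo} extended the theory to corners, and to the generalized corners (g-corners) of Joyce \cite{Joyc}. Their main theorem says that near any point of a depth stratum there is a chart in which $J$ is standard to infinite order along that stratum.

The purpose of this paper is to simplify the proof. The idea is to work in the interior of $X$ instead of on the stratum. In logarithmic coordinates the stratum lies at infinity, and $J$ is an ordinary complex structure asymptotic to a translation-invariant one, $J_0$. Every equation we have to solve then becomes an elementary problem on the complex manifold defined by~$J_0$.

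\subsection{Background and context}

Besides calculus and the basic properties of g-corners recalled in \S\ref{s2}, we use three classical results. They are the Newlander--Nirenberg Theorem \cite{NeNi}, Dolbeault's Lemma \cite[p.~25]{GrHa}, and Borel's Theorem \cite[Th.~I.1.3]{MoRe}.

\begin{thm}
\label{classical}
{\bf(a)} An almost complex manifold $(Y,J)$ has local holomorphic coordinates near every point if its Nijenhuis tensor
\begin{equation}
N_J(u,v)=[u,v]+J\bigl([Ju,v]+[u,Jv]\bigr)-[Ju,Jv]
\label{nijenhuis}
\end{equation}
vanishes.
\smallskip

\noindent{\bf(b)} Every smooth $\db$-closed $(0,1)$-form on an open polydisc $D$ equals $\db u$ for some smooth $u:D\to\C$.
\smallskip

\noindent{\bf(c)} Given smooth functions $u_\nu$, $\nu\in\N^m$, on an open set $V\subseteq\R^l$, there is a smooth function of $(r,y)\in\R^m\times V$ whose Taylor series along $r=0$ is $\sum_\nu r^\nu u_\nu(y)$.
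\end{thm}

Part (a) is the case $k=0$ of the theorem below, so any proof must use it or reprove it.

\subsection{Main results}

We prove Theorem \ref{main}, which is \cite[Th.~3.7]{ArJo}. The other main result of that paper, a normal form on the stratum itself \cite[Th.~3.6]{ArJo}, follows as Corollary \ref{stratum}. For ordinary corners, Theorem \ref{main} reads as follows. Here $S^k(X)$ is the stratum of points of depth~$k$.

\begin{thm}
\label{corners}
Let $(X,J)$ be a b-complex $2n$-manifold with corners, and $x\in S^k(X)$. There are coordinates $(\la,\theta,z)\in[0,\infty)^k\times\R^k\times\C^{n-k}$ centred at $x$ in which $J-J_\st$ vanishes to infinite order along $\la=0$. Here $J_\st$ is the b-complex structure for which the $\log\la_a+i\theta_a$ and the $z_j$ are holomorphic coordinates on the interior.
\end{thm}

Our proof differs from that of \cite{ArJo} in three ways.
\begin{itemize}
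\item[(i)] In \cite[\S3.3]{ArJo}, $J$ is first normalized on a Lie algebroid over $S^k(X)$. This takes Nirenberg's complex Frobenius Theorem \cite{Nire}, a second change of coordinates, a computation of brackets, and the $\pd\db$-Lemma to remove a curvature term. We replace all of this by straightening $k$ commuting holomorphic vector fields (Proposition \ref{frozen}). No curvature term arises.
\item[(ii)] In \cite[\S3.4.2]{ArJo} the quotients $I^N/I^{N+1}$, for $I$ the ideal of the stratum, are computed from generators and relations for a monoid. We instead order the monomials by their rates of decay along one generic ray, and treat them one at a time (Lemma \ref{filtration}). The relations play no part.
\item[(iii)] In \cite[\S3.4.3]{ArJo} a Dolbeault-type complex is built on $S^k(X)$, and its exactness is quoted from Tr\`eves \cite{Trev}. We use the ordinary $\db$-operator of $J_0$, and derive what we need from Theorem \ref{classical}(b) (Proposition \ref{solve}).
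\end{itemize}

We keep from \cite{ArJo} the plan of correcting approximately holomorphic functions order by order, summing by Borel's Theorem, and using the result as a chart. For $k=1$ this goes back to Mendoza \cite[\S5]{Mend}. Freezing coefficients at the boundary is the device behind Melrose's normal, or indicial, operator~\cite{Melr}.

\section{Manifolds with (generalized) corners}
\label{s2}

Our problem is local, so we describe only the local models. The material of \S\ref{s21}--\S\ref{s22} comes from Joyce \cite[\S3]{Joyc}.

\subsection{The local models}
\label{s21}

\begin{dfn}
A {\it toric monoid\/} of rank $k$ is, up to isomorphism, the set $Q\subset\Z^k$ of lattice points in a $k$-dimensional rational polyhedral cone in $\R^k$ which contains no line. Let $X_Q$ be the space of monoid morphisms $Q\to([0,\infty),\cdot)$, and let $\la_q:X_Q\to[0,\infty)$ be evaluation at $q\in Q$. Thus $\la_{q+q'}=\la_q\la_{q'}$.

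Fix nonzero generators $p_1,\ldots,p_m$ of $Q$. The functions $r_c=\la_{p_c}$ embed $X_Q$ as a closed subset of $\R^m$, and we identify $X_Q$ with its image. The point $r=0$ is the {\it vertex}. A function on an open subset of $X_Q\times\R^l$ is {\it smooth\/} if it is locally the restriction of a smooth function on $\R^m\times\R^l$. (See \cite[Prop.~3.14]{Joyc}, and recall that smooth functions on an orthant extend across its faces \cite{Seel}.) A map between open subsets of such spaces is {\it smooth and interior\/} if its Euclidean components are smooth, and it pulls each $\la_q$ back, locally, to some $\la_{q'}$ times a positive smooth function. A {\it diffeomorphism\/} is such a map with an inverse of the same kind.
\end{dfn}

A {\it manifold with g-corners\/} $X$ is locally diffeomorphic to these models. Each $x\in X$ has a chart taking $x$ to $(0,0)\in X_Q\times\R^l$. The toric monoid $Q$ is determined by $x$ up to isomorphism, and we call it the {\it monoid of $X$ at $x$}. (In \cite{ArJo} it is written $(M_{S^k(X)}\vert_x)^\vee$.) Its rank $k$ is the {\it depth\/} of $x$. In this chart the stratum $S^k(X)$ of points of depth $k$ is $\{0\}\times\R^l$. Ordinary corners are the case $Q=\N^k$, $X_Q=[0,\infty)^k$.

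\subsection{Logarithmic coordinates and b-tensors}
\label{s22}

\begin{dfn}
The {\it interior\/} of $X_Q$ is the dense open subset on which all the $\la_q$ are positive. It is a copy of $\R^k$, with {\it logarithmic coordinates\/} $s=(s_1,\ldots,s_k)$ characterized by
\[
\la_q=e^{\an{q,s}},\qquad q\in Q,
\]
where $\an{\,,\,}$ is the standard bilinear pairing. Write $y$ for the coordinates on $\R^l$. The vector fields $\pd/\pd s_a,\pd/\pd y_b$ on the interior extend to a frame of the {\it b-tangent bundle\/} ${}^bT(X_Q\times\R^l)$. Along $\{0\}\times\R^l$ the $\pd/\pd s_a$ span the {\it b-normal bundle\/} ${}^bN$, and are constant for its natural flat connection.
\end{dfn}

So a {\it b-tensor}, such as a b-form or an endomorphism of ${}^bT$, is just a tensor on the interior whose components in the coordinates $(s,y)$ extend smoothly over the corners. Lie brackets and exterior derivatives are given by the usual formulae in $(s,y)$. Identities between b-tensors may be checked on the interior, by density. We therefore write $\dd,\db$ for the operators called ${}^b\dd,{}^b\db$ in~\cite{ArJo}.

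\subsection{Changes of coordinates}

The group $\R^k$ acts linearly on $\R^m$ by $t\cdot r=(e^{\an{p_c,t}}r_c)_{c=1}^m$. This action preserves $X_Q$, multiplies $\la_q$ by $e^{\an{q,t}}$, and is the translation $s\mapsto s+t$ on the interior. It gives a quick proof of the one case we need of the inverse function theorem for g-corners; compare \cite[\S4]{Joyc}.

\begin{lem}
\label{chart}
Let $\sigma,\eta$ be smooth functions near $(0,0)\in X_Q\times\R^l$, with values in $\R^k$ and $\R^l$, and suppose $\frac{\pd\eta}{\pd y}(0,0)$ is invertible. Then $(s,y)\mapsto(s+\sigma,\eta)$ extends to a diffeomorphism $\Phi$ from a neighbourhood of $(0,0)$ onto an open subset of $X_Q\times\R^l$.
\end{lem}

\begin{proof}
Extend $\sigma,\eta$ smoothly to a neighbourhood of $(0,0)$ in $\R^m\times\R^l$, and put
\begin{equation}
\Phi(r,y)=\bigl(\sigma(r,y)\cdot r,\;\eta(r,y)\bigr).
\label{form}
\end{equation}
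The Jacobian at $(0,0)$ is block triangular, with invertible diagonal blocks $\mathrm{diag}(e^{\an{p_c,\sigma(0,0)}})$ and $\frac{\pd\eta}{\pd y}(0,0)$. Hence $\Phi$ has a smooth local inverse $\Psi$. This again has the form \eqref{form}, with $-\sigma\circ\Psi$ in place of $\sigma$. Any map of the form \eqref{form} preserves $X_Q\times\R^l$, and is smooth and interior there, since it pulls $\la_q$ back to $e^{\an{q,\sigma}}\la_q$. So $\Phi$ and $\Psi$ restrict to mutually inverse diffeomorphisms.
\end{proof}

\section{B-complex manifolds with g-corners}
\label{s3}

\subsection{B-complex structures and the standard model}

The next definition and example are those of \cite[\S3.1]{ArJo}.

\begin{dfn}
Let $X$ be a $2n$-manifold with g-corners. A {\it b-complex structure\/} on $X$ is an endomorphism $J$ of ${}^bTX$ with $J^2=-1$, whose Nijenhuis tensor \eqref{nijenhuis} vanishes, and which satisfies
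\begin{equation}
{}^bN\cap J({}^bN)=0\quad\text{along each stratum $S^k(X)$.}
\label{transverse}
\end{equation}
This forces $k\le n$ when $S^k(X)\ne\emptyset$. Complex b-forms split into types as usual, and we write $\pi^{a,b}$ for the projection to type $(a,b)$. For a function $f$ and a $(0,1)$-form $\alpha$ we set
\[
\db f=\pi^{0,1}\dd f=\tfrac12(\dd f+i\,\dd f\circ J),\qquad \db\alpha=\pi^{0,2}\dd\alpha.
\]
As $N_J=0$, we have $\db\db f=0$.
\end{dfn}

\begin{ex}
\label{model}
Let $Q$ be a toric monoid of rank $k\le n$. The {\it standard model\/} is $X_Q\times\R^k\times\C^{n-k}$, with points $(r,\theta,z)$. The map
\[
\zeta=(s+i\theta,\,z)
\]
identifies its interior with $\C^n$. The resulting complex structure has constant components, and extends to a b-complex structure $J_\st$. For $p=(q,a)$ in $P=Q\times\Z^{n-k}$, the function
\[
\chi_p=e^{\an{p,\zeta}}=\la_q\,e^{i\an{q,\theta}+\an{a,z}}
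\]
is smooth and holomorphic on the whole model. In \cite{ArJo} the model is written $X_P\times\mathrm{Hom}(P^{\rm gp},\R)$, and $\chi_p$ is written $\la_pe^{i\theta_p}$.
\end{ex}

\subsection{The formal Newlander--Nirenberg Theorem}

On an open subset of $X$, let $I$ be the ideal of smooth complex functions vanishing on $S^k(X)$, and let $I^\infty=\bigcap_{N}I^N$. The following is \cite[Th.~3.7]{ArJo}. We prove it in \S\ref{s33}. Taking $Q=\N^k$ gives Theorem~\ref{corners}.

\begin{thm}
\label{main}
Let $(X,J)$ be a b-complex $2n$-manifold with g-corners, let $x\in S^k(X)$, and let $Q$ be the monoid of $X$ at $x$. Then there is a diffeomorphism $\phi$ from an open neighbourhood $U$ of $0$ in $X_Q\times\R^k\times\C^{n-k}$ onto an open subset of $X$, with $\phi(0)=x$, such that on $\phi(U)$ we have
\begin{itemize}
\item[{\bf(a)}] $\db(\phi_*\chi_p)\in I^\infty\cdot\Gamma^\infty({}^bT^{*\,0,1}X)$ for all $p\in Q\times\Z^{n-k}$, and
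\item[{\bf(b)}] $J-\phi_*J_\st\in I^\infty\cdot\Gamma^\infty(\mathrm{End}\,{}^bTX)$.
\end{itemize}
\end{thm}

\begin{rem}
The case $k=1$ is due to Mendoza \cite[Prop.~5.1]{Mend}. For $k=1$, Barron and Francis \cite{BaFr} take Mendoza's theorem as their starting point and go on to remove the error term. (Their paper was revised in May 2026; for the first version see \cite[Rem.~3.5]{ArJo}.) We use neither result, and we make no claim about removing the error term.
\end{rem}

Sections of ${}^bTX\vert_{S^k(X)}$ have a Lie bracket, defined by extending them to b-vector fields and restricting the bracket of the extensions. The next statement is \cite[Th.~3.6]{ArJo}. Arg\"uz and Joyce note that it follows from Theorem \ref{main}, but they need it as a step in their proof. We do not, so we can deduce it.

\begin{cor}
\label{stratum}
On a neighbourhood $V$ of $x$ in $S^k(X)$ there are coordinates $(\theta_1,\ldots,\theta_k,z_{k+1},\ldots,z_n)\in\R^k\times\C^{n-k}$, and a commuting frame $e_1,\ldots,e_n$, $Je_1,\ldots,Je_n$ of ${}^bTX\vert_V$, with the following properties. The sections $e_1,\ldots,e_k$ are a flat frame of ${}^bN$, and the projection ${}^bTX\vert_V\to TV$ sends
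\[
Je_a\mapsto\frac{\pd}{\pd\theta_a},\qquad e_j\mapsto\frac{\pd}{\pd\,\mathrm{Re}\,z_j},\qquad Je_j\mapsto\frac{\pd}{\pd\,\mathrm{Im}\,z_j}\qquad(a\le k<j).
\]
In particular, each $\dd z_j$ pulls back to a $(1,0)$-form on ${}^bTX\vert_V$.
\end{cor}

\begin{proof}
This holds in the standard model, with $e_j=\pd/\pd\,\mathrm{Re}\,\zeta_j$ for $1\le j\le n$. By Theorem \ref{main}(b), $J=\phi_*J_\st$ along $S^k(X)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\label{s33}

\subsubsection{Set up}

The case $k=0$ is Theorem \ref{classical}(a), so let $k\ge1$. Choosing a chart, we may replace $X$ by
\[
W=(X_Q\cap B)\times V,\qquad x=(0,0),
\]
where $B$ is an open ball about $0$ in $\R^m$ and $V$ is an open neighbourhood of $0$ in $\R^{2n-k}$. As $W$ is closed in $B\times V$, every smooth function on $W$ extends to $B\times V$, by a partition of unity. The interior of $W$ is an open subset of $Y=\R^k\times V$, which has coordinates $(s,y)$.

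\begin{dfn}
A function has {\it weight\/} $q\in Q$ if it equals $\la_qu(y)$ for a smooth $u:V\to\C$. A b-tensor has weight $q$ if all its components do. The formula $e^{\an{q,s}}u(y)$ then defines it on the whole of $Y$. Weight $0$ means invariant under translations in $s$. The exterior derivative preserves weights, and so does contraction with a tensor of weight~$0$.

As the cone of $Q$ contains no line, the $\ell\in\R^k$ with $\an{p_c,\ell}>0$ for all $c$ form a nonempty open set. Fix such an $\ell$ whose entries are linearly independent over $\mathbb Q$. Then $q\mapsto\an{q,\ell}$ is injective on $Q$ and has finite sublevel sets, so we can list $Q$ as $q_0=0,q_1,q_2,\ldots$ with $\an{q_N,\ell}$ strictly increasing. Define ideals
\[
F_N=\bigl(\la_{q_L}:L\ge N\bigr)\subseteq C^\infty(W,\C),\qquad N\ge0.
\]
Congruences of b-tensors modulo $F_N$ are meant componentwise.
\end{dfn}

\subsubsection{The ideals $F_N$}

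\begin{lem}
\label{filtration}
{\bf(a)} Each $F_N$ is preserved by $\pd/\pd s_a$ and $\pd/\pd y_b$. Also $F_1F_N\subseteq F_{N+1}$ and $\bigcap_NF_N\subseteq I^\infty$.
\smallskip

\noindent{\bf(b)} Every $f\in F_N$ is congruent modulo $F_{N+1}$ to a function of weight $q_N$.
\smallskip

\noindent{\bf(c)} If $\la_{q_N}u(y)\in F_{N+1}$ then $u=0$.
\smallskip

\noindent{\bf(d)} Given functions $g_N$ of weight $q_N$ for $N\ge1$, there is a smooth function $g$ on $W$ with $g\equiv g_1+\cdots+g_{N-1}\pmod{F_N}$ for all $N\ge1$.
\end{lem}

\begin{proof}
(a) The first two claims follow from $\la_q=e^{\an{q,s}}$. For each $M$, all but finitely many $q\in Q$ are sums of at least $M$ generators, so $F_N\subseteq I^M$ for large~$N$.

(b) We have $f\equiv\la_{q_N}h\pmod{F_{N+1}}$ for some smooth $h$. Taylor's formula on $B\times V$ gives $h-h(0,y)\in(r_1,\ldots,r_m)\subseteq F_1$. Hence $f\equiv\la_{q_N}h(0,y)$, by (a).

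(c) Write $\la_{q_N}u(y)$ as a finite sum $\sum_{L>N}\la_{q_L}h_L$. Evaluating at $s=-t\ell$ for large $t$ gives $u(y)=\sum_{L>N}e^{-t\an{q_L-q_N,\ell}}h_L(r,y)$. As $t\to\infty$ we have $r\to0$, so the $h_L(r,y)$ stay bounded and the sum tends to $0$.

(d) Write $g_L=r^{\nu_L}u_L(y)$, where $r^{\nu_L}$ is a monomial restricting to $\la_{q_L}$. The $\nu_L$ are distinct, so Theorem \ref{classical}(c) gives $g$ on $B\times V$ with Taylor series $\sum_Lr^{\nu_L}u_L(y)$. By Taylor's formula, $g-g_1-\cdots-g_{N-1}$ is a finite sum of terms $g_L$ with $L\ge N$, plus a remainder in $(r_1,\ldots,r_m)^N$. On $W$ the remainder lies in $F_1^N\subseteq F_N$.
\end{proof}

\subsubsection{The frozen complex structure}

In the frame $\pd/\pd s_a,\pd/\pd y_b$, the structure $J$ is a matrix $J(r,y)$. Let $J_0$ be the tensor of weight $0$ with matrix $J(0,y)$. It is an almost complex structure on $Y$, and as in Lemma \ref{filtration}(b) we have
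\begin{equation}
J\equiv J_0\pmod{F_1}.
\label{freeze}
\end{equation}
Write $\pi_0^{a,b}$ and $\db_0$ for its type projections and $\db$-operator.

\begin{prop}
\label{frozen}
After shrinking $V$, there are $J_0$-holomorphic coordinates on $Y$ of the form
\begin{equation}
w=\bigl(s+\tau(y)+i\theta(y),\;z(y)\bigr)\in\C^k\times\C^{n-k},
\label{coords}
\end{equation}
centred at $(0,0)$. Here $\tau:V\to\R^k$ is smooth, and $(\theta,z)$ is a diffeomorphism from $V$ onto $(-\epsilon,\epsilon)^k\times D$ for a polydisc $D\subseteq\C^{n-k}$.
\end{prop}

\begin{proof}
The components of $N_J$ are polynomials in the components of $J$ and their first derivatives in $(s,y)$. So $N_{J_0}\equiv N_J=0\pmod{F_1}$, by \eqref{freeze} and Lemma \ref{filtration}(a). As $N_{J_0}$ has weight $0$, it vanishes by Lemma \ref{filtration}(c). Thus $(Y,J_0)$ is a complex manifold, by Theorem \ref{classical}(a).

Translations in $s$ are biholomorphic, so the $(1,0)$-parts $Z_a$ of the $\pd/\pd s_a$ are commuting holomorphic vector fields. Condition \eqref{transverse} says that they are pointwise linearly independent over $\C$. Flowing along them from a complex transversal gives holomorphic coordinates $w_1,\ldots,w_n$ centred at $(0,0)$ with $Z_a=\pd/\pd w_a$ for $a\le k$. Then
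\[
\pd w_j/\pd s_a=(Z_a+\bar Z_a)w_j=\delta_{aj},
\]
so $w$ has the form \eqref{coords} near $(0,0)$. Since $\dd w$ is invertible, $(\theta,z)$ is a local diffeomorphism at $y=0$, and we can shrink $V$ as stated. Now \eqref{coords} defines coordinates on all of $Y$. They are holomorphic everywhere, because $\dd w$ and $J_0$ are both translation-invariant.
\end{proof}

We fix this $V$. For $q=0$ the next result is the degree one Poincar\'e Lemma for elliptic structures, as in \cite[\S VI.7]{Trev}, and we include the usual argument.

\begin{prop}
\label{solve}
Every $\db_0$-closed $(0,1)$-form $\beta$ of weight $q$ on $(Y,J_0)$ is $\db_0$ of a function of weight $q$.
\end{prop}

\begin{proof}
The function $e^{\an{q,(w_1,\ldots,w_k)}}$ is holomorphic and nowhere zero on $Y$, and has weight $q$. Dividing by it, we may assume $q=0$. Then $\beta=\sum_jb_j(\theta,z)\,\dd\bar w_j$. For $a\le k$, the operator $\pd/\pd\bar w_a$ acts on functions of $(\theta,z)$ as $\frac i2\pd/\pd\theta_a$. So $\db_0\beta=0$ gives $\pd b_a/\pd\theta_c=\pd b_c/\pd\theta_a$ for $a,c\le k$, and hence
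\[
u(\theta,z)=-2i\int_0^1\sum_{a\le k}\theta_a\,b_a(t\theta,z)\,\dd t
\]
satisfies $\pd u/\pd\bar w_a=b_a$ for $a\le k$. Subtracting $\db_0u$, we may assume $b_1=\cdots=b_k=0$. Then $\db_0\beta=0$ shows that the other $b_j$ are independent of $\theta$. So $\beta$ is the pullback of a $\db$-closed $(0,1)$-form on $D$, and Theorem \ref{classical}(b) applies.
\end{proof}

\subsubsection{Correcting the coordinates}

The functions $w_1,\ldots,w_k$ are defined only on the interior of $W$. However, $\dd w$ has weight $0$, so $\db w=\pi^{0,1}\dd w$ is a smooth $\C^n$-valued b-form on all of $W$.

\begin{prop}
\label{correct}
There is a smooth $g:W\to\C^n$, vanishing on $\{0\}\times V$, such that the components of $\db(w+g)$ lie in $I^\infty$.
\end{prop}

\begin{proof}
We choose $\C^n$-valued functions $g_N$ of weight $q_N$, inductively, so that
\begin{equation}
\alpha_N:=\db(w+g_1+\cdots+g_{N-1})\equiv0\pmod{F_N}
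\label{induction}
\end{equation}
for all $N\ge1$. The type projections are polynomials in the components of $J$, so \eqref{freeze} gives $\pi^{a,b}\equiv\pi_0^{a,b}\pmod{F_1}$. In particular $\alpha_1\equiv\db_0w=0\pmod{F_1}$.

Suppose \eqref{induction} holds for $N$. By Lemma \ref{filtration}(b), $\alpha_N\equiv\beta\pmod{F_{N+1}}$ for a $1$-form $\beta$ of weight $q_N$. Now $\alpha_N$ has type $(0,1)$ for $J$, and $\db\alpha_N=0$. So Lemma \ref{filtration}(a) gives
\[
\pi_0^{1,0}\beta\equiv\pi^{1,0}\alpha_N=0,\qquad
\pi_0^{0,2}\dd\beta\equiv\pi^{0,2}\dd\alpha_N=0\pmod{F_{N+1}}.
\]
Both left hand sides have weight $q_N$, so they vanish by Lemma \ref{filtration}(c). That is, $\beta$ is a $\db_0$-closed $(0,1)$-form on $(Y,J_0)$. Proposition \ref{solve} provides $g_N$ of weight $q_N$ with $\db_0g_N=-\beta$. Then
\[
\alpha_{N+1}=\alpha_N+\db g_N\equiv\beta+\db_0g_N=0\pmod{F_{N+1}},
\]
which completes the induction. Note that $W$ is never shrunk in this process.

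Take $g$ from Lemma \ref{filtration}(d). It vanishes on $\{0\}\times V$, as $g\equiv0\pmod{F_1}$. By Lemma \ref{filtration}(a) we have $\db(w+g)\equiv\alpha_N\equiv0\pmod{F_N}$ for every $N$, and so the components of $\db(w+g)$ lie in $I^\infty$.
\end{proof}

\subsubsection{End of the proof}

Put $\hat w=w+g$. By \eqref{coords} we can write $\hat w=(s+\sigma+i\hat\theta,\,\hat z)$, where $\sigma,\hat\theta:W\to\R^k$ and $\hat z:W\to\C^{n-k}$ are smooth and restrict to $\tau,\theta,z$ on $\{0\}\times V$. Apply Lemma \ref{chart} with $\eta=(\hat\theta,\hat z)$. It gives a diffeomorphism $\Phi$ from a neighbourhood of $x$ onto an open subset $U$ of the standard model, with $\Phi(x)=0$ and $\zeta\circ\Phi=\hat w$. Let $\phi=\Phi^{-1}$.

Then $\phi_*\chi_p=e^{\an{p,\hat w}}$ and $\dd\hat w_j\circ\phi_*J_\st=i\,\dd\hat w_j$. Hence on the interior, and so on all of $\phi(U)$, we have
\[
\db(\phi_*\chi_p)=(\phi_*\chi_p)\,\an{p,\db\hat w},\qquad
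\dd\hat w_j\circ(J-\phi_*J_\st)=-2i\,\db\hat w_j.
\]
By Proposition \ref{correct}, each $\db\hat w_j$ is a combination of the $\dd s_a,\dd y_b$ with coefficients in $I^\infty$. Applying $\pi^{0,1}$ shows that it lies in $I^\infty\cdot\Gamma^\infty({}^bT^{*\,0,1}X)$, so the first equation proves (a). The forms $\dd\hat w_j=\Phi^*\dd\zeta_j$ and their conjugates are a frame of ${}^bT^*X\otimes\C$ over $\phi(U)$, so the second equation and its conjugate prove (b). This proves Theorem \ref{main}.\qed

\end{document}
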